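\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmAOne}{Theorem A1}
\newtheorem*{ThmATwo}{Theorem A2}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}^{f}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
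\newcommand{\Eext}{\mathcal{E}_{\mathrm{ext}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\tif}{\tilde{f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}

\begin{document}

\title{Modular embeddings, transversality and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kucharczyk's theorems on modular embeddings. First we show that a map from a curve to a quaternionic Shimura variety comes from a modular embedding exactly when it is proper and transverse to a coordinate foliation, and we recover his degree criteria. Then we obtain invariance under automorphisms of $\bbc$ by computing one trace at a fixed point. Finally we determine the Galois action on the congruence dessins of triangle groups, at every level, from the branch cycle argument and a presentation of a quaternion order.
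\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
This article concerns modular embeddings, the equivariant holomorphic maps through which Cohen, Schmutz Schaller and Wolfart \cite{CW,SW} related Fuchsian groups to arithmetic groups acting on products of upper half planes. They exist for arithmetic Fuchsian groups, for triangle groups and for the groups uniformising Teichm\"uller curves. Kucharczyk \cite{K} proved four main theorems about them: two numerical criteria, invariance under $\Aut\bbc$, and a formula for the Galois action on certain dessins d'enfants. We reprove all four. The statements and their lettering are his.

\subsubsection*{Geometry of modular embeddings}

Let $B$ be a quaternion algebra over a totally real number field $F$, and let $\sP$ be the set of embeddings $F\to\bbr$ at which $B$ splits. We assume $\sP\neq\varnothing$ and fix splittings, so that the norm one group $B^1$ acts on $X=\bbh^{\sP}$. A subgroup $\varGamma\subset(\PGL_2(\bbr)^+)^{\sP}$ is \emph{arithmetic} if it is commensurable with the image of the norm one group of an order of $B$. If it is also torsion-free, then $S=\varGamma\backslash X$ is a smooth quasi-projective variety, a \emph{quaternionic Shimura variety}. Its cotangent bundle is a sum of algebraic line bundles
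\[
\Omega^1_S=\bigoplus_{\sigma\in\sP}\cM_\sigma ,
\]
where $\cM_\sigma$ is spanned on $X$ by the differential of the coordinate $w_\sigma$.

Fix $\varrho\in\sP$. A \emph{modular embedding} of a lattice $\varDelta\subset\PGL_2(\bbr)^+$ with respect to $\varrho$ consists of a homomorphism $\varphi\colon\varDelta\to\varGamma$ whose $\varrho$-component is the inclusion, and a $\varphi$-equivariant holomorphic map $\tif\colon\bbh\to X$. The induced morphism $f$ from the curve $C=\varDelta\backslash\bbh$ to $S$ is said to be \emph{covered} by it.

\begin{ThmAOne}
For a projective curve $C$ of genus at least two and a morphism $f\colon C\to S$, these conditions are equivalent:
\begin{enumerate}
\item a modular embedding with respect to $\varrho$ covers $f$;
\item $f^*\cM_\varrho\simeq\omega_C$ as algebraic line bundles;
\item $\deg f^*\cM_\varrho=-\chi(C)$.
\end{enumerate}
\end{ThmAOne}

\begin{ThmATwo}
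Consider a family of abelian varieties with real multiplication by $F$ over a hyperbolic affine curve $C=\Cbar\smallsetminus D$, with unipotent local monodromy. Let $f\colon C\to S$ be its classifying map to a Hilbert--Blumenthal variety, and $\Eext$ the canonical extension of the $\varrho$-part of its Hodge bundle. These conditions are equivalent:
\begin{enumerate}
\item a modular embedding with respect to $\varrho$ covers $f$;
\item $\Eext^{\otimes2}\simeq\omega_{\Cbar}(\log D)$;
\item $\deg\Eext=-\frac12\chi(C)$.
\end{enumerate}
\end{ThmATwo}

Hyperbolicity and unipotence are the standing hypotheses of \cite[\S4.2]{K}. Both theorems are proved in Section~\ref{Subs:Degrees}. On the way we obtain a criterion that covers projective and affine curves alike (Theorem~\ref{Criterion}):
\begin{quote}
\emph{A modular embedding with respect to $\varrho$ covers $f$ if and only if $f$ is proper and the natural map $f^*\cM_\varrho\to\omega_C$ is an isomorphism.}
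\end{quote}
It requires no extension of a bundle to the cusps, which is the difficulty discussed in \cite[Remark~4.9]{K}.

The proofs in \cite{K} rest on a lemma of Viehweg and Zuo about maximal Higgs fields \cite[Lemma~2.1]{VZ} and, for affine curves, on the monodromy and nilpotent orbit theorems. Here these are replaced by the Schwarz--Pick lemma and the removable singularity theorem. The closest earlier form of our criterion is due to M\"oller \cite[Proposition~1.3]{Mo}. He characterises Kobayashi curves in compactified Hilbert modular surfaces by transversality to a foliation, using his Higgs bundle results with Viehweg \cite{MV}.

\subsubsection*{Field automorphisms}

For $\tau\in\Aut\bbc$, the variety $\tau S$ is identified with a quaternionic Shimura variety over the same field $F$ by work of Doi--Naganuma, Shih and Milne--Shih \cite{DN,Sh,MS}. The next statement refers to this identification.

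\begin{ThmB}
If $f\colon C\to S$ is covered by a modular embedding with respect to $\varrho$, then a modular embedding with respect to $\tau\circ\varrho$ covers $\tau f\colon\tau C\to\tau S$.
\end{ThmB}

This is proved in Section~\ref{Subs:ConjME}, together with the adelic refinement \cite[Theorem~5.12]{K}. The identification is part of the statement, and we do not reprove its existence. We use only its equivariance for the adelic group, and the proof is valid for every equivariant identification. The argument in \cite{K} needs in addition Milne's theorem on conjugates of automorphic vector bundles \cite{Mi88} for projective $C$, and algebraic de Rham cohomology with its canonical extension for affine $C$.

\subsubsection*{Dessins d'enfants}

Let $\varDelta_{p,q,r}$ be a Fuchsian triangle group, where $p$, $q$ and $r$ may be infinite. Each nonzero integral ideal $\fa$ of its trace field $K=\bbq(\cos\frac\pi p,\cos\frac\pi q,\cos\frac\pi r)$ defines a principal congruence subgroup, hence a Bely\u{\i} map and a dessin $\mathcal{D}_{p,q,r}(\fa)$.

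\begin{ThmC}
For all $\fa$ and all $\tau\in\Aut\bbc$ we have $\tau\mathcal{D}_{p,q,r}(\fa)\simeq\mathcal{D}_{p,q,r}(\tau\fa)$.
\end{ThmC}

In \cite{K} this is deduced from the adelic form of Theorem~B and the Cohen--Wolfart embedding. Our proof, in Section~\ref{Subs:Dessins}, uses neither modular embeddings nor Shimura varieties and can be read on its own. Its precursors are discussed at the end of that section.

\subsubsection*{Outline}

Section~2 contains the function theory, the criterion and the proofs of Theorems A1 and~A2. Section~3 treats Galois conjugation.

\subsubsection*{Notation}

Curves are smooth, connected and complex. The smooth completion of $C$ is $\Cbar$, its boundary is $D=\Cbar\smallsetminus C$, and $\chi(C)$ is its Euler characteristic. The hyperbolic distance on the upper half plane $\bbh$ is $d$. The identity does not count as parabolic. We write $\Af$ for the finite ad\`eles of $\bbq$ and $\trd$ for the reduced trace.

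\section{Geometry of modular embeddings}

\noindent
Whether a map is covered by a modular embedding depends on a single coordinate of its lift, so we begin with functions of one variable.

\subsection{Equivariant maps of the upper half plane}

\begin{Lemma}\label{Cusp}
Let $h\colon\bbh\to\bbh$ be holomorphic with $h(z+1)=h(z)+b$ for some $b\in\bbr$. Then $b\ge0$ and
\[
h(z)=bz+g(u),\qquad u=e^{2\pi\ii z},
\]
with $g$ holomorphic on the unit disc. If $b=0$ then $g(0)\in\bbh$.
\end{Lemma}

\begin{proof}
If $b=0$, then $h$ is a function of $u$ on the punctured disc. Since $\bbh$ is biholomorphic to a disc, the singularity is removable, and the value there lies in $\bbh$ by the maximum principle. If $b\neq0$, then $\exp(2\pi\ii h/|b|)$ is a bounded holomorphic function of $u$ without zeros on the punctured disc. It therefore equals $u^ne^{k(u)}$, with $n\ge0$ and $k$ holomorphic on the disc. Hence $h(z)=n|b|z+g(u)$, and $b=n|b|$.
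\end{proof}

Expansions of this shape are familiar for modular embeddings, cf.\ \cite{MZ}. The next lemma is an elementary counterpart of \cite[Lemma~2.1]{VZ}.

\begin{Lemma}\label{OneVariable}
Let $\varDelta\subset\PGL_2(\bbr)^+$ be a torsion-free lattice, and let $h\colon\bbh\to\bbh$ be holomorphic and equivariant for a homomorphism $\psi\colon\varDelta\to\PGL_2(\bbr)^+$. These conditions are equivalent:
\begin{enumerate}
\item $\psi$ is conjugate in $\PGL_2(\bbr)^+$ to the inclusion;
\item $h$ is biholomorphic;
\item $\dd h$ has no zeros, and $\psi$ sends parabolic elements to parabolic elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (ii) holds, then $\psi(\delta)=h\delta h^{-1}$, which gives (i) and (iii).

Assume (i), and take $z$ on the axis of a hyperbolic element $\delta\in\varDelta$. As $\psi(\delta)$ has the same translation length as $\delta$, we have $d(h(z),h(\delta z))\ge d(z,\delta z)$. The equality case of the Schwarz--Pick lemma gives (ii).

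Assume (iii). The hyperbolic norm
\[
\|\dd h\|=|h'(z)|\,\frac{\operatorname{Im}z}{\operatorname{Im}h(z)}
\]
is a positive continuous function on $\varDelta\backslash\bbh$. At a cusp, choose coordinates on source and target so that the stabiliser is generated by $z\mapsto z+1$, with image $w\mapsto w+b$ under $\psi$. Here $b\neq0$, so Lemma~\ref{Cusp} gives $h'(z)\to b>0$ and $\operatorname{Im}h(z)=b\operatorname{Im}z+O(1)$. Thus $\|\dd h\|$ tends to $1$ at every cusp, and has a positive lower bound. The pullback of the hyperbolic metric by $h$ is therefore complete. A local isometry from a complete manifold to a connected one is a covering map, and $\bbh$ is simply connected. This proves (ii).
\end{proof}

\subsection{Proper transverse maps}

Let $S=\varGamma\backslash X$ be a quaternionic Shimura variety. We recall why the $\cM_\sigma$ are algebraic. In dimension one this is trivial. In higher dimension the Baily--Borel compactification of $S$ is normal and has finite boundary, so meromorphic functions on $S$ are rational. This applies to the matrix entries, in a rational frame of $\Omega^1_S$, of the projector onto $\cM_\sigma$.

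For a morphism $f\colon C\to S$ from a curve, pulling back forms gives an algebraic map
\[
\vartheta_\varrho\colon f^*\cM_\varrho\to\omega_C .
\]
If $C$ is not hyperbolic, then $f$ is constant by Liouville's theorem. Otherwise write $C=\varDelta\backslash\bbh$ with $\varDelta$ torsion-free, and lift $f$ to $\tif\colon\bbh\to X$, equivariant for $\varphi\colon\varDelta\to\varGamma$. For the rest of this section $h$ denotes the coordinate $\tif_\varrho$, so that $\vartheta_\varrho(\dd w_\varrho)=\dd h$. The uniformisation is unique up to $\PGL_2(\bbr)^+$ and the lift up to $\varGamma$. So by Lemma~\ref{OneVariable}, a modular embedding with respect to $\varrho$ covers $f$ exactly when $h$ is biholomorphic.

\begin{Lemma}\label{Dichotomy}
Let $\delta\in\varDelta$ represent a small loop around $c\in D$, and put $\gamma=\varphi(\delta)$. Either $\gamma=1$ and $f$ extends regularly to $c$, or all components of $\gamma$ are parabolic and $f$ does not extend to $c$.
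\end{Lemma}

\begin{proof}
If $\gamma=1$, then $f$ extends holomorphically by Lemma~\ref{Cusp}. The extension is regular, because it agrees with the morphism from $\Cbar$ to a projective closure of $S$.

If $\gamma\neq1$, the image of the loop is not contractible in $S$, so $f$ does not extend. Since $\inf_zd(z,\delta z)=0$, the Schwarz--Pick lemma shows that no component of $\gamma$ is hyperbolic. Some power $\gamma^n\neq1$ is the image of an element $\beta\neq\pm1$ of $B^1$. If $\trd\beta\neq\pm2$, then all components of $\gamma^n$ are elliptic and $\gamma^n$ fixes a point of $X$. This is impossible in a discrete torsion-free group. Hence $\trd\beta=\pm2$, so all components of $\gamma^n$, and of $\gamma$, are parabolic.
\end{proof}

\begin{Theorem}\label{Criterion}
A morphism $f\colon C\to S$ is covered by a modular embedding with respect to $\varrho$ if and only if $f$ is proper and $\vartheta_\varrho$ is an isomorphism.
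\end{Theorem}

\begin{proof}
Both conditions fail for constant $f$, so let $C$ be hyperbolic. The morphism $f$ is proper if and only if it extends to no point of $D$. By Lemma~\ref{Dichotomy} this means that $\varphi_\varrho$ sends parabolic elements to parabolic elements. The map $\vartheta_\varrho$ is an isomorphism if and only if $\dd h$ has no zeros. Now apply Lemma~\ref{OneVariable}.
\end{proof}

Properness cannot be omitted, as one sees by deleting a point of $C$.

\subsection{Degrees}\label{Subs:Degrees}

Both numerical criteria end with the same count of zeros as \cite[Proposition~2.8]{K}: on a projective curve, a nonzero map between line bundles of equal degree is an isomorphism.

\begin{proof}[Proof of Theorem A1]
Theorem~\ref{Criterion} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is clear. Assume (iii). If $h$ were constant, the branches of $\dd w_\varrho$ would be local generators of $f^*\cM_\varrho$ with constant transition functions. The degree would then be zero, whereas $-\chi(C)>0$. So $\vartheta_\varrho$ is nonzero, hence an isomorphism, and Theorem~\ref{Criterion} gives (i).
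\end{proof}

For Theorem~A2 we recall the analytic construction of the family \cite{vdG}. Here $B=\mathrm{M}_2(F)$, and $\varGamma$ is identified with a torsion-free subgroup of $\SL_2(F)$ preserving a lattice $\Lambda\subset F^2$ of row vectors. The abelian variety over $w\in X$ is
\[
\bbc^{\sP}\big/\{(\sigma(\lambda_1)w_\sigma+\sigma(\lambda_2))_\sigma\mid(\lambda_1,\lambda_2)\in\Lambda\}.
\]
The $\varrho$-part of the first cohomology of the family over $C$ is thus the flat bundle $\mathcal{V}$ whose sections are the $\bbc^2$-valued functions with $v(\delta z)=\varphi_\varrho(\delta)v(z)$. The $\varrho$-part $\cE\subset\mathcal{V}$ of the Hodge bundle is spanned by the period vector $s=\binom h1$ of the $\varrho$-th coordinate differential. By definition, $\mathcal{V}_{\mathrm{ext}}$ is the extension of $\mathcal{V}$ to $\Cbar$ on which the connection has logarithmic poles with nilpotent residues \cite[II.5]{De}, and $\Eext\subset\mathcal{V}_{\mathrm{ext}}$ is the line subbundle extending $\cE$.

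\begin{proof}[Proof of Theorem A2]
Since $\cE$ has rank one and the monodromy has determinant one, $v_1\otimes v_2\mapsto\det(\dd v_1,v_2)$ is a map of line bundles $\kappa\colon\cE^{\otimes2}\to\omega_C$. It sends $s\otimes s$ to $\dd h$.

At a cusp choose coordinates in which $z\mapsto z+1$ generates the stabiliser and has monodromy $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The sections $e_1=\binom10$ and $e_2=\binom{bz}1$ satisfy $\dd e_1=0$ and $\dd e_2=\frac{b}{2\pi\ii}\frac{\dd u}u\,e_1$, so they form a frame of $\mathcal{V}_{\mathrm{ext}}$. By Lemma~\ref{Cusp},
\[
s=g(u)e_1+e_2,\qquad \dd h=\Big(\frac b{2\pi\ii}+ug'(u)\Big)\frac{\dd u}u .
\]
Hence $s$ generates $\Eext$ at the cusp, and $\kappa$ extends to a map $\Eext^{\otimes2}\to\omega_{\Cbar}(\log D)$ that vanishes there if and only if $b=0$. By Lemma~\ref{OneVariable}, the extended map is an isomorphism if and only if (i) holds. In particular (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

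Assume (iii). If $h$ were constant, the branches of $s$ would be local generators of $\Eext$ on all of $\Cbar$ with constant transition functions, giving degree zero. So the extended map is nonzero, hence an isomorphism, and (i) follows.
\end{proof}

Up to a constant factor $\kappa$ is the Higgs field, so this also proves the additional equivalence in \cite[Theorem~4.8]{K}.

\section{Galois conjugation}

\noindent
We fix $\tau\in\Aut\bbc$. Both remaining theorems come from one observation: if an automorphism of a variety fixes a point, then applying $\tau$ to the variety applies $\tau$ to the eigenvalues of the derivative at that point.

\subsection{Conjugates of the coordinate foliations}

Let $G$ be the algebraic group over $\bbq$ with $G(\bbq)=B^1$. For sufficiently small compact open subgroups $U\subset G(\Af)$ put
\[
S_U=G(\bbq)\backslash X\times G(\Af)/U,\qquad \Sh=\varprojlim_US_U .
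\]
We use the standard description of this tower \cite[\S4]{Mi05}. By strong approximation $S_U=\varGamma_U\backslash X$, where $\varGamma_U$ is the image of $G(\bbq)\cap U$. For each $g$ the map $w\mapsto[w,g]$ is a universal covering of $S_U$, on which $\dd w_\sigma$ spans $\cM_\sigma$. We have $\Sh(\bbc)=G(\bbq)\backslash X\times G(\Af)$, an element $a\in G(\Af)$ acts on $\Sh$ by $[w,g]\mapsto[w,ga^{-1}]$, and $S_U$ is the quotient of $\Sh$ by $U$. The transition maps are \'etale, so each point of $\Sh(\bbc)$ has a cotangent space, which is the sum of the fibres of the $\cM_\sigma$. Put
\[
t(a)=\trd(a)^2-2\in F\otimes\Af .
\]

\begin{Lemma}\label{Eigenvalue}
If $a\in G(\Af)$ fixes a point of $\Sh(\bbc)$, then $t(a)\in F$. On the cotangent space at that point, $a^*+(a^{-1})^*$ acts on the fibre of $\cM_\sigma$ as the scalar $\sigma(t(a))$.
\end{Lemma}

\begin{proof}
If $a$ fixes $[x,g]$, then $\beta=gag^{-1}$ lies in $G(\bbq)$ and fixes $x$. So $t(a)=t(\beta)\in F$, and $a[w,g]=[\beta w,g]$ for all $w$. If the $\sigma$-component of $\beta$ has eigenvalues $\lambda^{\pm1}$, it multiplies $\dd w_\sigma$ at $x$ by $\lambda^2$ or $\lambda^{-2}$. Finally $\lambda^2+\lambda^{-2}=\sigma(t(\beta))$.
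\end{proof}

The identification in Theorem~B comes from the following data, whose existence is the theorem of \cite{DN,Sh,MS}:
\begin{enumerate}
\item a quaternion algebra $B'$ over $F$, with associated objects $\sP'$, $X'$, $G'$, $\Sh'$;
\item an isomorphism $\eta\colon B\otimes\Af\to B'\otimes\Af$ of $F\otimes\Af$-algebras;
\item an isomorphism $\Phi\colon\tau\Sh\to\Sh'$ of $\bbc$-schemes, equivariant for $\eta\colon G(\Af)\to G'(\Af)$.
\end{enumerate}
Fix any such data. Then $\Phi$ identifies $\tau S_U$ with $S'_{\eta(U)}$.

\begin{Proposition}\label{Foliations}
We have $\sP'=\tau\sP$, and $\Phi$ identifies the subbundles $\tau\cM_\varrho$ and $\cM'_{\tau\varrho}$ of the cotangent bundle, for every $\varrho\in\sP$.
\end{Proposition}

\begin{proof}
Consider the elements of $G(\bbr)$ that are elliptic at all places in $\sP$ and whose squared traces at the real places of $F$ are pairwise distinct. They form an open set, and taking the fixed point maps this set continuously onto $X$. By real approximation $G(\bbq)$ is dense in $G(\bbr)$. Hence there is a dense set of points $x\in X$, each fixed by some $\beta\in G(\bbq)$ for which $t=t(\beta)$ generates $F$.

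For such a pair, $\beta$ fixes $P=[x,1]$, so $\eta(\beta)$ fixes $P'=\Phi(\tau P)$. Moreover $t(\eta(\beta))=t$, because $\eta$ preserves reduced traces. The cotangent spaces at $P$ and $P'$ are related by a $\tau$-semilinear bijection that intertwines $\beta$ and $\eta(\beta)$. By Lemma~\ref{Eigenvalue} for $G$, it carries the fibre of $\cM_\varrho$ to an eigenline of $\eta(\beta)^*+\eta(\beta^{-1})^*$ with eigenvalue $\tau\varrho(t)$. By the same lemma for $G'$, this operator has the distinct eigenvalues $\sigma(t)$, $\sigma\in\sP'$, with the fibres of the $\cM'_\sigma$ as eigenlines. Since $t$ generates $F$, we get $\tau\varrho\in\sP'$, and $\tau\cM_\varrho$ agrees with $\cM'_{\tau\varrho}$ at $P'$.

Comparing dimensions gives $\sP'=\tau\sP$. The points $P$ are Zariski dense in $S_U$, so the points $P'$ are Zariski dense in $S'_{\eta(U)}$. The two algebraic subbundles therefore coincide.
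\end{proof}

Comparing isotropy actions at special points is a classical device in the conjugation theory of Shimura varieties, cf.\ \cite{Mi83}. The equality $\sP'=\tau\sP$ is due to Shih \cite{Sh}.

\subsection{Conjugates of modular embeddings}\label{Subs:ConjME}

Let $S=\varGamma\backslash X$ be any quaternionic Shimura variety for $B$. The variety $S_0=(\varGamma\cap\varGamma_U)\backslash X$ is finite \'etale over both $S$ and $S_U$. The universal covering $X'\to\tau S_U$ lifts to $\tau S_0$, and so yields a universal covering $X'\to\tau S$. By Proposition~\ref{Foliations}, the pullback of $\tau\cM_\varrho$ along it is spanned by $\dd w_{\tau\varrho}$. The deck group thus acts coordinatewise, and it is commensurable with $\varGamma'_{\eta(U)}$. This makes $\tau S$ a quaternionic Shimura variety for $B'$, with
\begin{equation}\label{EqFol}
\tau\cM_\varrho=\cM'_{\tau\varrho}\subset\Omega^1_{\tau S}.
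\end{equation}
When $\varGamma\supseteq\varGamma_U$, this is the identification induced by $\Phi$ and used in \cite{K}.

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{Criterion}, $f$ is proper and $\vartheta_\varrho$ is an isomorphism. Both properties survive base change along $\tau$. By \eqref{EqFol}, $\tau\vartheta_\varrho$ is the natural map $(\tau f)^*\cM'_{\tau\varrho}\to\omega_{\tau C}$. Now apply Theorem~\ref{Criterion} to $\tau f$.
\end{proof}

\subsubsection*{Torsion and congruence towers}

As in \cite{K}, the adelic refinement follows by covering space theory. Let $\mathcal{A}(G)$ be the completion of $G^{\mathrm{ad}}(\bbq)^+$ in the topology defined by the $\varGamma_U$. It acts on $\Sh$, and the isomorphism $\Phi$ of \cite{MS} is equivariant for an isomorphism $\mathcal{A}(G)\to\mathcal{A}(G')$, again called $\eta$. For an open arithmetic subgroup $\varGamma\subset G^{\mathrm{ad}}(\bbq)^+$, possibly with torsion, let $\hat\varGamma$ be its closure and put $\varGamma'=\eta(\hat\varGamma)\cap(G')^{\mathrm{ad}}(\bbq)^+$.

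Let $(\varphi,\tif)$ be a modular embedding of $\varDelta$ into $\varGamma$ with respect to $\varrho$. The groups $\varphi^{-1}(\varGamma_U)$ define a completion $\hat\varDelta$ and a limit of curves $\hat C$, with maps $\hat\varphi\colon\hat\varDelta\to\hat\varGamma$ and $\hat f\colon\hat C\to\Sh$. Fix $y\in\bbh$. We may assume that
\[
\Phi(\tau[\tif(y),1])=[x',1]\qquad\text{for some }x'\in X',
\]
after composing $\Phi$ with an element of $G'(\Af)$ and $\eta$ with the corresponding inner automorphism. In \cite{K} the point $\tif(y)$ is special and $\Phi$ is normalised there, so no adjustment is needed.

\begin{Corollary}
The lattice $\varDelta'$ uniformising the orbifold $\tau(\varDelta\backslash\bbh)$ has a modular embedding $(\varphi',\tif')$ into $\varGamma'$ with respect to $\tau\circ\varrho$. There are isomorphisms $\tau\hat C\simeq\hat C'$ and $\hat\varDelta\simeq\hat\varDelta'$, compatible with the actions, under which $\Phi\circ\tau\hat f=\hat f'$ and $\eta\circ\hat\varphi=\hat\varphi'$.
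\end{Corollary}

\begin{proof}
Choose a basis $\varGamma_1\supset\varGamma_2\supset\cdots$ of open normal subgroups of $\varGamma$ with $\varGamma_1$ and $\varGamma_1'$ torsion-free. Then $\eta$ identifies $\varGamma/\varGamma_n$ with $\varGamma'/\varGamma_n'$, and $\Phi$ identifies $\tau(\varGamma_n\backslash X)$ with $\varGamma_n'\backslash X'$. Put $\varDelta_n=\varphi^{-1}(\varGamma_n)$ and $C_n=\varDelta_n\backslash\bbh$, with induced maps $f_n\colon C_n\to\varGamma_n\backslash X$.

Take compatible universal coverings $(\bbh,y')\to(\tau C_n,\tau[y])$. For every $n$, the group $\varDelta'$ consists of the lifts of the elements of $\varDelta/\varDelta_n$ acting on $\tau C_n$. The maps $\tau f_n$ have a common lift $\tif'\colon(\bbh,y')\to(X',x')$. If $\delta\in\varDelta'$ lies over $\delta_n\in\varDelta/\varDelta_n$, then equivariance of $\tau f_n$ gives an element $\varphi'(\delta)$ of the coset $\eta\varphi(\delta_n)$ with $\tif'\circ\delta=\varphi'(\delta)\circ\tif'$. As $\varGamma_1'$ acts freely, it is the only such element in its coset modulo $\varGamma_1'$. So it is independent of $n$ and multiplicative in $\delta$.

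By Theorem~B for $f_1$, the coordinate $\tif'_{\tau\varrho}$ is biholomorphic. Taking it as the coordinate on $\bbh$ makes $(\varphi',\tif')$ a modular embedding. Since $\varphi$ embeds $\varDelta/\varDelta_n$ in $\varGamma/\varGamma_n$, the kernel of $\varDelta'\to\varDelta/\varDelta_n$ is $(\varphi')^{-1}(\varGamma_n')$. Passing to the limit gives the isomorphisms.
\end{proof}

\subsection{Triangle groups and dessins d'enfants}\label{Subs:Dessins}

Let $\varDelta=\varDelta_{p,q,r}$, with preimage $\tilde\varDelta\subset\SL_2(\bbr)$. Let $\fo$ be the ring of integers of the trace field $K$, which is Galois over $\bbq$, and let $\sO\subset\mathrm{M}_2(\bbr)$ be the $\fo$-span of $\tilde\varDelta$. By definition $\varDelta(\fa)$ is the image in $\varDelta$ of $\tilde\varDelta\cap(1+\fa\sO)$, and $\mathcal{D}_{p,q,r}(\fa)$ is the dessin of the map $C(\fa)\to\bbp^1$ obtained by compactifying $\varDelta(\fa)\backslash\bbh\to\varDelta\backslash\bbh$. The vertices of orders $p,q,r$ are placed at $0,1,\infty$.

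The group $\varPi=\pi_1(\bbp^1(\bbc)\smallsetminus\{0,1,\infty\})$ is generated by positive loops with $\gamma_0\gamma_1\gamma_\infty=1$. The natural surjection $\varPi\to\varDelta$ sends each $\gamma_i$ to an element that has finite order or is parabolic. As $\varPi$ is free, this surjection lifts to $\theta\colon\varPi\to\tilde\varDelta$, and
\[
t_i=\tr\theta(\gamma_i)=\zeta_i+\zeta_i^{-1}\in\fo\qquad(i=0,1,\infty)
\]
for roots of unity $\zeta_i$. The covering $C(\fa)\to\bbp^1$ belongs to the normal subgroup
\[
\varPi(\fa)=\{\gamma\in\varPi\mid\theta(\gamma)\equiv\pm1\bmod\fa\sO\}.
\]

\begin{Lemma}\label{Presentation}
The $\fo$-module $\sO$ is free of rank four. If $x,y$ are units of an $\fo$-algebra $R$ with
\begin{equation}\label{Relations}
x+x^{-1}=t_0,\qquad y+y^{-1}=t_1,\qquad xy+(xy)^{-1}=t_\infty ,
\end{equation}
then there is an $\fo$-algebra homomorphism $\sO\to R$ with $\theta(\gamma_0)\mapsto x$ and $\theta(\gamma_1)\mapsto y$.
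\end{Lemma}

\begin{proof}
The relations \eqref{Relations} give $(xy)^{-1}=(t_1-y)(t_0-x)$, and hence
\[
x^2=t_0x-1,\qquad y^2=t_1y-1,\qquad yx=t_\infty-t_0t_1+t_1x+t_0y-xy .
\]
Let $A$ be the $\fo$-algebra presented by two generators and these three relations. It maps to $R$, and the relations reduce every word to a linear combination of $1,x,y,xy$. By Cayley--Hamilton, $\theta(\gamma_0)$ and $\theta(\gamma_1)$ satisfy \eqref{Relations}, so $A$ also maps onto $\sO$. The lattice $\tilde\varDelta$ acts irreducibly on $\bbc^2$, so $\sO$ spans $\mathrm{M}_2(\bbr)$ over $\bbr$. The images of $1,x,y,xy$ are therefore linearly independent, and $A\to\sO$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $R=\sO/\fa\sO$, and let $\psi\colon\varPi\to R^\times$ be the reduction of $\theta$, with image $H$. Let $Y\to\bbp^1$ be the connected Galois covering with group $H$ and monodromy $\psi$. Then $C(\fa)=Y/(H\cap\{\pm1\})$. The conjugate $\tau Y\to\bbp^1$ is again a connected Galois covering with group $H$, unramified outside $0,1,\infty$. Let $\psi'\colon\varPi\to H$ be its monodromy, which is surjective. The covering $\tau C(\fa)$ belongs to the subgroup $(\psi')^{-1}\{\pm1\}$, and we must show that this is $\varPi(\tau\fa)$.

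Choose $n\ge1$ such that $\tau^{-1}(\zeta)=\zeta^n$ for $\zeta=\zeta_0,\zeta_1,\zeta_\infty$ and for all $|H|$-th roots of unity. The element $\psi(\gamma_i)$ generates the stabiliser of a point $P\in Y$ over $i$. It acts on the tangent line at $P$ by $\zeta=e^{2\pi\ii/m}$, where $m$ is its order. Thus $\psi(\gamma_i)^n$ generates the stabiliser of $\tau P\in\tau Y$ and acts on the tangent line there by $\tau(\zeta^n)=\zeta$. This property characterises the local monodromy, so
\[
\psi'(\gamma_i)\text{ is conjugate in $H$ to }\psi(\gamma_i)^n .
\]

Let $T_n$ be the integer polynomial with $T_n(v+v^{-1})=v^n+v^{-n}$. In $R$ we have
\[
\psi(\gamma_i)^n+\psi(\gamma_i)^{-n}=T_n(t_i)=\zeta_i^n+\zeta_i^{-n}=\tau^{-1}(t_i).
\]
This element is central, so also $\psi'(\gamma_i)+\psi'(\gamma_i)^{-1}=\tau^{-1}(t_i)$. Regard $R$ as an $\fo$-algebra through $\tau^{-1}\colon\fo\to\fo$. Then $\psi'(\gamma_0)$ and $\psi'(\gamma_1)$ satisfy \eqref{Relations}, and Lemma~\ref{Presentation} gives a $\tau^{-1}$-semilinear ring homomorphism
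\[
\alpha\colon\sO\to\sO/\fa\sO\qquad\text{with}\qquad\alpha\circ\theta=\psi' .
\]
It is surjective, since its image contains the scalars and $H$. Its kernel contains $(\tau\fa)\sO$, and equals it because $\sO/(\tau\fa)\sO$ and $\sO/\fa\sO$ both have $|\fo/\fa|^4$ elements. So $\psi'(\gamma)=\pm1$ if and only if $\theta(\gamma)\equiv\pm1\bmod(\tau\fa)\sO$. Hence $\tau C(\fa)\simeq C(\tau\fa)$ as coverings of $\bbp^1$.
\end{proof}

In particular the action on these curves and dessins factors through $\Gal(K/\bbq)$, as stated in \cite[Theorem~5.14]{K}.

The second paragraph of the proof is the classical branch cycle argument \cite{Fr}, and the overall plan is that of the rigidity method in inverse Galois theory. Streit \cite{St} used rotation numbers at fixed points to find the Galois orbits of the Macbeath--Hurwitz curves. Schmidt and Smith \cite{SS} treated Hecke groups, and further special cases are listed in \cite{K}. The closest work is that of Clark and Voight \cite{CV}. They study the fields of moduli at prime level by combining a weak form of rigidity with Macbeath's analysis of two-generator subgroups of $\SL_2(\mathbb{F}_q)$. The order $\sO$ and its basis go back to Takeuchi \cite{Ta}; see also \cite{CV}. Our contribution is to draw the rigidity from the presentation of the ring $\sO$. The finite group $H$ then never has to be identified, and composite levels and primes dividing the discriminant need no separate treatment.

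\end{document}
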